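\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\ol}{\overline}
\newcommand*{\sX}{\mathsf{X}}
\newcommand*{\sY}{\mathsf{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

\title{Derivations and exceptional integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Which algebraic functions can be integrated with the help of prescribed abelian integrals and their inverses? Pila and Tsimerman answered this with a theorem of Liouville type. We give a short proof of their theorem by linear algebra on derivations, valid over any differential field of characteristic zero. We also recover their trace criterion and decision procedures.
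\end{abstract}

\maketitle

\leftline{\bf Contents}
\medskip

1. Introduction and main results

2. Specialization of constants

3. Integrability over a differential field

4. Curves, differentials and traces

5. Decision procedures

\ \ \, References

\section{Introduction and main results}

Suppose that we may solve algebraic equations and apply certain abelian integrals and their inverses, nesting these operations as we please. Which algebraic functions can we then integrate? Pila and Tsimerman \cite{PT} showed that nesting and inversion never help. The aim of this paper is to prove this by elementary means.

\begin{definition*}
Let $B_1,\ldots,B_k\in\C[\sX,\sY]$ be irreducible. A regular function $\alpha(x)$ on a disk is \emph{$(B_1,\ldots,B_k)$-strictly integrable} if, on some subdisk, there are a primitive $z$ of $\alpha$ and regular functions $x_i,z_i$ $(1\le i\le k)$, with $x_i$ non-constant, such that:
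\begin{enumerate}
\item $B_i(x_i,dz_i/dx_i)=0$ for each $i$;
\item for each $i$, at least one of $x_i,z_i$ is non-constant and algebraic over $\C(x,x_1,z_1,\ldots,x_{i-1},z_{i-1})$;
\item $z$ is algebraic over $\C(x,x_1,z_1,\ldots,x_k,z_k)$.
\end{enumerate}
It is \emph{integrable in terms of} a set of polynomials if this holds for some finite sequence from the set, repetitions being allowed.
\end{definition*}

The word ``non-constant'' in (2) is implicit in \cite{PT}, whose \S3 takes the differentials to be non-zero. It matters only when $B_i$ is a multiple of $\sY$, where it forbids inverting a constant. Without it, the choice $z_1=0$, $x_1=z$ would make every function integrable.

The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.1]{PT}}]\label{main}
Let $\alpha$ be a $(B_1,\ldots,B_k)$-strictly integrable algebraic function on a disk $\Delta$. Then on some subdisk of $\Delta$ it has a primitive
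$$z=\sum_{i=1}^k c_iz_i+\gamma,$$
where $c_i\in\C$, the functions $x_i,z_i,\gamma$ are regular, $B_i(x_i,dz_i/dx_i)=0$, and $x_1,\ldots,x_k,\gamma$ are algebraic over $\C(x)$.
\end{thm}

For $B_i=\sX\sY-1$ this is Liouville's theorem for algebraic integrands. The proof in \cite{PT} applies Ax--Schanuel to a product of generalized Jacobians, and passes to differential fields through Seidenberg's embedding and elimination theorems. Ours needs only linear algebra, the primitive element theorem, and the unique extension of derivations to algebraic extensions in characteristic zero. It also applies to integrands that are not algebraic (Theorem \ref{diff}).

The idea is to view the expressions $dz_i-(dz_i/dx_i)\,dx_i$ as linear forms on a space of derivations. Conditions (2) and (3) make $dz$ a linear combination of them, and one differentiation shows that the coefficients can be taken constant. We then replace the transcendentals in this relation by integers.

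The tools are classical. The argument for constancy of the coefficients is due to Ax \cite{Ax}, and was brought into Liouville's theory by Rosenlicht \cite{Ros}; see \cite{Pillay} for a recent account. The closest earlier argument we know is that of Hebisch \cite{Heb}, who treats elliptic integrals by induction on the tower, using addition formulae. Our commutator identity and change of derivation both appear there, and he traces the method to Liouville. Transcendental constants are removed by specialization already in Risch \cite{Risch}. Our observation is that these devices apply to the whole tower at once, and then need no information about the curves $B_i=0$.

For completeness we also deduce the other three results announced in \cite{PT}. A \emph{pair} $(X,\omega)$ is a smooth projective complex curve with a meromorphic differential. Choose a non-constant $x\in\C(X)$, and attach to the pair the algebraic function $\omega/dx$ and its irreducible equation. This defines integrability of a pair in terms of a set of pairs; the next theorem shows that the choices are immaterial.

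\begin{definition*}
A \emph{trace-image} on $X$ of a differential $\eta$ on $Y$ is a differential $Z^*\eta:=\pi_{X*}\pi_Y^*\eta$, where $Z\subset X\times Y$ is a curve without fibral components and $\pi_X,\pi_Y$ are the projections from its normalization.
\end{definition*}

\begin{thm}\label{trace}
A pair $(X,\omega)$ is integrable in terms of a set $S$ of pairs if and only if $\omega$ is the sum of an exact differential and a linear combination of trace-images of differentials from $S$.
\end{thm}

Let $K\subset\C$ be an explicitly given finitely generated field.

\begin{thm}\label{decide}
There is an algorithm which, given pairs $(X,\omega)$ and $(X_i,\omega_i)$, $1\le i\le k$, defined over $K$, decides whether the first is integrable in terms of the others.
\end{thm}

\begin{thm}\label{elliptic}
There is an algorithm which, given a pair defined over $K$, decides whether it is integrable in terms of the set of all pairs $(E,\eta)$ over $\ol K$ with $E$ an elliptic curve.
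\end{thm}

The paper is arranged as follows. Sections 2 and 3 contain the entire proof of Theorem \ref{main}. In \S4 we deduce Theorem \ref{trace} and prove a form of Abel's theorem, which takes the place of the Hodge theory in \cite{PT}. The algorithms are in \S5, the only section that uses arithmetic.

\section{Specialization of constants}

All fields have characteristic zero. A derivation of a field $F$ extends uniquely to each algebraic extension, and so to $\ol F$. In particular, a derivation that kills a subfield kills every element algebraic over it.

\begin{lemma}\label{spec}
Let $(L,\partial)$ be a differential field extension of $F$ with a transcendence basis over $F$ consisting of constants. Then every finite subset of $L$ lies in a $\partial$-stable $F$-algebra $R\subset L$ admitting an $F$-homomorphism $\phi:R\to\ol F$ that commutes with the derivations.
\end{lemma}

\begin{proof}
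The subset lies in a field $F(t)[w]$, where $t=(t_1,\ldots,t_n)$ is part of the basis and $w$ has monic minimal polynomial $P$ over $F(t)$. Choose a common denominator $0\ne q\in F[t]$ so that $P$ has coefficients in $F[t,1/q]$ and
$$R=F[t,1/q][w]\cong F[t,1/q][W]/(P)$$
contains both the subset and $1/P'(w)$. Choose $a\in\Z^n$ with $q(a)\neq0$. Let $\phi$ send $t$ to $a$, and $w$ to a root of the specialized polynomial.

Since $t$ and $a$ are constant, $\phi$ commutes with the derivations on $F[t,1/q]$. Differentiating $P(w)=0$ gives $\partial w=-P^\partial(w)/P'(w)\in R$, where $P^\partial$ is obtained by differentiating the coefficients. As $\phi(P'(w))\ne0$, differentiating the specialized equation shows that the derivative of $\phi(w)$ is the image of this same expression.
\end{proof}

\section{Integrability over a differential field}

\begin{thm}\label{diff}
Let $F\subset L$ be differential fields with derivation $D$ and the same constant field $C$, and let $B_1,\ldots,B_k\in C[\sX,\sY]$ be non-zero. Let $z,x_i,z_i\in L$, with $\alpha:=Dz\in F$ and $Dx_i\ne0$, and put $y_i=Dz_i/Dx_i$. Assume that:
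\begin{enumerate}
\item $B_i(x_i,y_i)=0$ for each $i$;
\item for each $i$, at least one of $x_i,z_i$ is non-constant and algebraic over $F(x_1,z_1,\ldots,x_{i-1},z_{i-1})$;
\item $z$ is algebraic over $F(x_1,z_1,\ldots,x_k,z_k)$.
\end{enumerate}
Then there are $c_i\in C$ and $\tilde x_i,\tilde y_i,\gamma\in\ol F$ such that
\begin{equation}\label{liouville}\tag{$*$}
B_i(\tilde x_i,\tilde y_i)=0\quad(1\le i\le k),\qquad
\alpha=\sum_{i=1}^k c_i\,\tilde y_i\,D\tilde x_i+D\gamma .
\end{equation}
\end{thm}

\begin{proof}
Let $T$ be the $L$-vector space of derivations of $L$ that kill $F$. Define linear forms on $T$ by
$$\theta_0(\delta)=\delta z,\qquad
\theta_i(\delta)=\delta z_i-y_i\,\delta x_i\quad(1\le i\le k).$$

\medskip
{\bf Step 1: A linear relation.}
Suppose that $\theta_1(\delta)=\cdots=\theta_k(\delta)=0$. We claim that $\delta$ kills every $x_i$ and $z_i$. By induction on $i$, it kills the one provided by (2). The equation $\delta z_i=y_i\,\delta x_i$ shows that it kills the other, since $y_i\ne0$ when $z_i$ is non-constant. By (3) it follows that $\delta z=0$.

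Thus $\theta_0$ vanishes on the common kernel of $\theta_1,\ldots,\theta_k$, and so
\begin{equation}\label{relation}\tag{$**$}
\theta_0=\sum_{i=1}^k c_i\theta_i,\qquad c_i\in L.
\end{equation}
Choose this relation so that the $\theta_i$ with $c_i\ne0$ are linearly independent.

\medskip
{\bf Step 2: Its coefficients are constant.}
If $\delta\in T$ then $[D,\delta]=D\delta-\delta D$ lies in $T$, because $DF\subset F$. We claim that
$$D(\theta_i(\delta))=\theta_i([D,\delta])\qquad(0\le i\le k).$$
For $i=0$ the difference of the two sides is $\delta Dz=\delta\alpha=0$. For $i\ge1$, as $Dz_i=y_iDx_i$, the difference is
$$\delta Dz_i-y_i\,\delta Dx_i-(Dy_i)(\delta x_i)
=(Dx_i)(\delta y_i)-(\delta x_i)(Dy_i).$$
This is the value at $y_i$ of the derivation $(Dx_i)\delta-(\delta x_i)D$, which kills $C(x_i)$. The non-constant $x_i$ is transcendental over $C$, so $y_i$ is algebraic over $C(x_i)$ by (1). The claim follows.

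Now evaluate \eqref{relation} at $\delta$, apply $D$, and subtract \eqref{relation} evaluated at $[D,\delta]$. What remains is $\sum(Dc_i)\,\theta_i(\delta)=0$, for every $\delta\in T$. By independence, every $c_i$ lies in $C\subset F$.

\medskip
{\bf Step 3: Specialization.}
Let $\partial$ be the derivation of $L$ that agrees with $D$ on $F$ and kills some chosen transcendence basis of $L/F$. Evaluating \eqref{relation} at $D-\partial\in T$ gives $\alpha-\partial z=\sum c_i(y_i\,\partial x_i-\partial z_i)$, that is,
$$\alpha=\sum_{i=1}^k c_i\,y_i\,\partial x_i+\partial u,
\qquad\text{where } u=z-\sum_{i=1}^k c_iz_i .$$
Apply Lemma \ref{spec} to $(L,\partial)$ and the elements $x_i,y_i,u$. Their images $\tilde x_i,\tilde y_i,\gamma$ under $\phi$ satisfy \eqref{liouville}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Apply Theorem \ref{diff} with $D=d/dx$, $F=\C(x,\alpha)$, and $L$ the field of meromorphic functions on the subdisk in the definition. If some $\tilde x_i$ is constant, its term in \eqref{liouville} is zero; replace $c_i$ by $0$, $\tilde x_i$ by $x$, and $\tilde y_i$ by a root of $B_i(x,\sY)$.

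All the $\tilde x_i,\tilde y_i,\gamma$ lie in a finite extension of $F$. Choosing a branch of a primitive element realizes them as regular algebraic functions on a smaller disk. There let $\tilde z_i$ be a primitive of $\tilde y_i\,D\tilde x_i$. Then $B_i(\tilde x_i,d\tilde z_i/d\tilde x_i)=0$, and $\sum c_i\tilde z_i+\gamma$ is a primitive of $\alpha$.
\end{proof}

\begin{remark}
(1) The field of definition in \cite[Theorem 5.1]{PT} comes from the same lemma. Suppose that $F=C(x,\alpha)$, where $Dx=1$ and $A(x,\alpha)=0$ with $0\ne A\in C[\sX,\sY]$. Let $C_0$ be the field generated by the coefficients of $A$ and the $B_i$. Then $\ol F$ has a transcendence basis over $C_0(x,\alpha)$ contained in $C$. So Lemma \ref{spec} carries \eqref{liouville} to a solution in $\ol{C_0(x)}$, with $c_i\in\ol{C_0}$.

(2) In \cite[\S\S3, 5]{PT} the algebraic term is further described as a sum of primitives of exact differentials with poles bounded by given moduli. This is not part of Theorems \ref{main}--\ref{elliptic}, and we do not assert it. Some restriction on the moduli is needed in \cite[Theorem 3.2]{PT}: in Weierstrass's notation, $\zeta(2u)-2\zeta(u)$ is a non-constant algebraic function of $\wp(u)$, yet the modulus $2\cdot O$ admits no non-zero exact differential.
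\end{remark}

\section{Curves, differentials and traces}

\subsection{The trace criterion}

\begin{proof}[Proof of Theorem \ref{trace}]
Suppose that $(X,\omega)$ is integrable by means of pairs $(X_i,\omega_i)\in S$, with polynomials $B_i$. Theorem \ref{diff} gives \eqref{liouville} in $\ol{\C(X)}$, with $\alpha=\omega/dx$. Discard the terms in which $\tilde x_i$ is constant. Each remaining point $(\tilde x_i,\tilde y_i)$ embeds the function field of $B_i=0$ in $\ol{\C(X)}$, and the embedding extends to the finite extension $\C(X_i)$. So there are a finite cover $\pi:X'\to X$ and non-constant maps $f_i:X'\to X_i$ with
$$\pi^*\omega=\sum c_if_i^*\omega_i+d\gamma,\qquad\gamma\in\C(X').$$
Apply $\pi_*$. The left side becomes $(\deg\pi)\,\omega$, the last term stays exact, and $\pi_*f_i^*\omega_i$ is a multiple of the trace-image along the curve $(\pi,f_i)(X')$.

Conversely, on a suitable small disk in $X$, a trace-image of $\omega_i$ is a finite sum of terms $s^*\omega_i$, where the $s$ are non-constant algebraic maps to $X_i$ (the branches of $Z$). The pull-back by $s$ of the chosen function on $X_i$, together with a primitive of $s^*\omega_i$, satisfies conditions (1) and (2) of the definition. Listing all of these for the trace-images occurring in $\omega$, we obtain (3).
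\end{proof}

\subsection{Abel's theorem}

A \emph{correspondence} from $X$ to $Y$ is a divisor $Z$ on $X\times Y$, taken modulo fibral components. We extend $Z^*$ additively. Composing branches gives $(W\circ Z)^*=Z^*W^*$. Each $Z$ induces a homomorphism of Jacobians $J_X\to J_Y$. Over an algebraically closed field every homomorphism arises in this way, and $Z$ induces zero exactly when it is represented by a principal divisor \cite[Corollary 6.3]{Milne}.

Call a differential on $X$ \emph{elementary} if it has the form $du+\sum a_j\,dg_j/g_j$, with $a_j\in\C$ and $u,g_j\in\C(X)$. Taking traces and norms shows that each $Z^*$ preserves elementary differentials.

\begin{lemma}[Abel]\label{abel}
Let $Z$ be the divisor of $f\in\C(X\times Y)^*$, and let $\eta$ be a differential on $Y$. For $P\in Y(\C)$, let $f_P\in\C(X)^*$ be the leading coefficient of $f$ in a local parameter $t\in\C(Y)$ at $P$. Then
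$$Z^*\eta\equiv\sum_P(\Res_P\eta)\,\frac{df_P}{f_P}
\quad\text{modulo exact differentials.}$$
\end{lemma}

\begin{proof}
Let $M=\C(X)$. Extend $D=d/dx$ from $M$ to $\ol M(Y)$ so that it kills $\C(Y)$. Then $D$ preserves the local rings of the curve $Y$ over $\ol M$. We apply the residue theorem on this curve to $(Df/f)\,\eta$.

Outside $Y(\C)$, poles can occur only at the zeros and poles $s$ of $f$. These are the branches of $Z$, with their multiplicities $m_s$. Write $\eta=\beta\,dy$ with $\beta,y\in\C(Y)$ and $y$ non-constant. Then $y-y(s)$ is a local parameter at $s$, so the residue there is $-m_s\beta(s)D(y(s))$. These residues sum to $-Z^*\eta/dx$.

At $P\in Y(\C)$, write $f=t^mf_P\exp\big(\sum_{j\ge1}b_jt^j\big)$ in $M((t))$, so that
$$Df/f=Df_P/f_P+\sum_{j\ge1}(Db_j)\,t^j.$$
The expansion of $\eta$ has complex coefficients. Hence the residue at $P$ lies in $(\Res_P\eta)\,Df_P/f_P+DM$, and it is zero unless $P$ is a pole of $\eta$. Summing all the residues gives the lemma.
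\end{proof}

\begin{cor}\label{abelcor}
Let $\eta$ be a differential on $Y$.
\begin{enumerate}
\item If $Z$ induces the zero map $J_X\to J_Y$, then $Z^*\eta$ is elementary. If moreover all residues of $\eta$ vanish, then $Z^*\eta$ is exact.
\item If $\eta$ has a non-zero residue, then every elementary differential on $X$ lies in the span of trace-images of $\eta$ and exact differentials.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate. For (2), suppose $\Res_P\eta\ne0$. Take $h\in\C(Y)$ equal to $1$ at $P$ and to $0$ at the other poles of $\eta$. Given $g\in\C(X)^*$, the lemma with $f=1+(g-1)h$ gives $Z^*\eta\equiv(\Res_P\eta)\,dg/g$.
\end{proof}

\section{Decision procedures}

We follow the strategy of \cite[\S7]{PT}: find enough correspondences, find the relations among the poles, and solve a linear system.

\subsection{Computations on curves}

Over $K$ and its finite extensions one can factor polynomials and compute Riemann--Roch spaces (see \cite{Hess}). So one can test whether a divisor is principal, and apply a correspondence to a divisor or a differential. We represent points of a Jacobian by divisors. In genus $g$, the $n^{2g}$ solutions $Q$ of $nQ=P$ can then be found by search, together with the Galois action on them.

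We also use three published results. Here $A,A'$ are abelian varieties over the finitely generated field $K$.
\begin{itemize}
\item[(a)] The group $A(K)$ is finitely generated \cite{LN}.
\item[(b)] For each prime $\ell$, the Galois-equivariant maps of Tate modules $T_\ell A\to T_\ell A'$ are exactly $\Hom_K(A,A')\otimes\Z_\ell$ \cite{Faltings}.
\item[(c)] From the structure constants of a semisimple $\Q$-algebra $\prod_j M_{n_j}(\mathcal D_j)$, with $\mathcal D_j$ division algebras, one can compute the primitive central idempotents \cite{FR} and the integers $n_j$ \cite{Ronyai}.
\end{itemize}

The first lemma below is an instance of the method of \cite{PTV}. The second adapts the idea of \cite[Lemma 7.1]{PT}.

\begin{lemma}\label{hom}
Given curves $X,Y$ over $\ol K$, one can find finitely many correspondences over $\ol K$ that generate a subgroup of finite index in $H=\Hom(J_X,J_Y)$.
\end{lemma}

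\begin{proof}
The lattice $H$ is the same over $\ol K$ as over $\C$, and $H/3H$ embeds in $\Hom(J_X[3],J_Y[3])$. Enlarge $K$ so that the curves and all $3$-torsion points are defined over it. The Galois group then acts on $H$ through a finite group that is trivial modulo $3$, hence trivially by Minkowski's lemma.

Let $W_n$ be the computable group of restrictions to $J_X[3]$ of Galois-equivariant homomorphisms $J_X[3^n]\to J_Y[3^n]$. These finite groups decrease with $n$. By compactness and (b), their intersection is $H/3H$. Enumerate the correspondences $Z_1,Z_2,\ldots$ over $\ol K$, and stop when $Z_1,\ldots,Z_n$ generate $W_n$. This happens for large $n$. When it does, they generate $H/3H$, and hence a subgroup of finite index in $H$.
\end{proof}

\begin{lemma}\label{linear}
Let $N$ be the space of exact differentials on $X$, or that of elementary differentials. Given differentials $\omega,\eta_1,\ldots,\eta_m$ on $X$ over $\ol K$, one can decide whether $\omega\in N+\sum\C\eta_j$.
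\end{lemma}

\begin{proof}
If $\omega-\sum c_j\eta_j=du$, then $u$ lies in a Riemann--Roch space determined by the poles of the given forms. So the exact case is a finite linear system over $\ol K$, which is solvable over $\C$ if and only if it is solvable over $\ol K$.

For the elementary case, let $\Sigma$ be the set of poles of the given forms. Enlarge $K$ so that $X$ and the points of $\Sigma$ are defined over it. Search for a basis $\mathfrak d_1,\ldots,\mathfrak d_s$ of the degree zero divisors supported on $\Sigma$, an index $r$, and a prime $\ell$, such that:
\begin{itemize}
\item $\mathfrak d_1,\ldots,\mathfrak d_r$ have positive multiples that are divisors of functions $g_1,\ldots,g_r$;
\item $J_X(K)$ has no point of order $\ell$;
\item $\mathfrak d_{r+1},\ldots,\mathfrak d_s$ are linearly independent in $J_X(K)/\ell J_X(K)$.
\end{itemize}
Each condition can be verified when it holds. Such data exist: let $\mathfrak d_1,\ldots,\mathfrak d_r$ span the divisors of torsion class, and use (a) to take $\ell$ prime to the torsion of $J_X(K)/\langle\mathfrak d_{r+1},\ldots,\mathfrak d_s\rangle$. The last two conditions allow any integer relation among the classes of $\mathfrak d_{r+1},\ldots,\mathfrak d_s$ to be divided by $\ell$ indefinitely, so these classes are independent. Hence, if $h\in\C(X)^*$ has divisor supported on $\Sigma$, then $dh/h$ lies in the span of the $dg_j/g_j$.

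Now suppose that $\omega-\sum c_j\eta_j=du+\sum a_l\,dh_l/h_l$. Passing to a basis of the group $\sum\Z a_l$, we may assume that the $a_l$ are linearly independent over $\Q$. The residues outside $\Sigma$ vanish, so each $h_l$ has divisor supported on $\Sigma$. It therefore suffices to append the $dg_j/g_j$ to the $\eta_j$ and apply the exact case.
\end{proof}

\subsection{Finitely many integrals}

\begin{proof}[Proof of Theorem \ref{decide}]
Let $N$ be the space of elementary differentials on $X$ if some $\omega_i$ has a non-zero residue, and that of exact differentials otherwise. For each $i$, let $Z_{ij}$ be the correspondences from $X$ to $X_i$ given by Lemma \ref{hom}. By Corollary \ref{abelcor}, the exact differentials and the trace-images of the $\omega_i$ span exactly
$$N+\sum_{i,j}\C\,Z_{ij}^*\omega_i .$$
By Theorem \ref{trace} we must decide whether $\omega$ lies in this space, and Lemma \ref{linear} does so.
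\end{proof}

\subsection{Elliptic integrals}

\begin{proof}[Proof of Theorem \ref{elliptic}]
Let $(X,\omega)$ be the pair. Up to isogeny $J_X=\prod A_j^{n_j}$, with the $A_j$ simple and pairwise non-isogenous. Lemma \ref{hom} gives correspondences spanning $\End(J_X)\otimes\Q$. This algebra acts faithfully on the regular differentials of $X$, so we can compute its structure constants. By (c) we obtain the $n_j$ and the projectors $e_j$ onto the factors $A_j^{n_j}$. The rank of $e_j$ on regular differentials is $n_j\dim A_j$. We can therefore compute
$$e=\sum_{\dim A_j=1}e_j,$$
and a correspondence $Z$ over $\ol K$ inducing $m(1-e)$ for some integer $m\ge1$. We claim that $(X,\omega)$ is integrable in terms of elliptic pairs if and only if $Z^*\omega$ is elementary. Lemma \ref{linear} decides the latter.

If $W$ is a correspondence from $X$ to an elliptic curve, then $W\circ Z$ induces zero, so every $Z^*W^*\eta$ is elementary by Corollary \ref{abelcor}(1). With Theorem \ref{trace}, this proves necessity.

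For sufficiency, some positive multiple $nme$ is induced by a sum $\sum U_l\circ V_l$, where $V_l$ goes from $X$ to an elliptic curve $E_l$ and $U_l$ from $E_l$ to $X$, all over $\ol K$. By Corollary \ref{abelcor}(1),
$$nm\,\omega-nZ^*\omega-\sum_l V_l^*(U_l^*\omega)$$
is elementary. So if $Z^*\omega$ is elementary, then $\omega$ is an elementary differential plus a combination of trace-images of the elliptic differentials $U_l^*\omega$. Some elliptic differential over $\ol K$ has a non-zero residue, so Corollary \ref{abelcor}(2) and Theorem \ref{trace} complete the proof.
\end{proof}

\end{document}
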